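\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathpazo}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\m}{\mathfrak m}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent\textit{#1}}
\setlist[enumerate]{label=(\roman*),leftmargin=2em}

\title[The stable degenerate Arnol'd--Givental problem]{Rearrangement of actions and the stable\\ degenerate Arnol'd--Givental problem}
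\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that the product of any closed connected orientable monotone
Lagrangian with sufficiently many equators meets one of its Hamiltonian images
in at most two points. If the Floer homology is nonzero, two is the minimum.
With $\RP^{N-1}$ in place of the equator, where $N\geq2$ divides the minimal
Maslov number, the minimum is $N$. The main tool is a Floer-theoretic
rearrangement theorem, valid on every closed symplectic manifold. After
stabilization, the actions of the intersection points can be moved as far as
holomorphic strips allow, and no new intersection appears.
\end{abstract}
\maketitle

\section{Introduction and main results}

For a closed connected Lagrangian submanifold $L\subset(M,\omega)$, put
\[
 \m(L)=\min_\phi\#\bigl(L\cap\phi(L)\bigr),
\]
where $\phi$ ranges over compactly supported Hamiltonian diffeomorphisms and
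transversality is not required. The problem of estimating this number goes back
to Arnol'd \cite{Arnold}. When $\omega$ vanishes on $\pi_2(M,L)$, Floer and
Hofer proved that $\m(L)\geq\operatorname{cl}(L)$, the $\F_2$-cup-length with the
unit counted \cite{Floer,Hofer}. Givental obtained the same bound for
$\RP^n\subset\CP^n$ \cite{Givental}. For transverse intersections of real
Lagrangians, the Arnol'd--Givental inequality is now a theorem \cite{BSWX}.

Without transversality the expected bounds fail. Jiao \cite{Jiao} and OpenAI
\cite{OpenAI} found counterexamples for fixed points on $S^2\times S^2$ and on
the quadric threefold, and Blakey--Krutowski treated several families of flag
varieties \cite{BK}. On the Lagrangian side, Gong showed that $\m(L)=2$ for the
Clifford tori in $S^2\times S^2$ and $\CP^2$ \cite{Gong}. These constructions
start from explicit symmetric maps. The first general result is due to
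Jiao--Yuan \cite{JY}. They reduce the number of fixed points to one or two in
dimension at least six, provided that some sphere has Chern number zero and
sufficiently small positive area.

That hypothesis excludes all monotone manifolds, and it cannot be removed by
local arguments. Two intersection points can be merged only when their actions
agree modulo periods. With small periods, a small perturbation arranges this.
Otherwise the actions have to travel a definite distance, and new intersections
may be born on the way. Givental's theorem shows that holomorphic curves can
obstruct such a motion. We prove that after multiplication by finitely many
copies of a fixed Lagrangian there is no other obstruction. This yields sharp
results with no assumption of symmetry or of small periods.

In the statements below, $M$ is closed, $L$ is closed and connected of positive
dimension, and $\mu$ is the Maslov class. We call $L$ \emph{monotone with
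constant} $\lambda>0$ if $\omega=\lambda\mu$ on $\pi_2(M,L)$. We give the lines
of $\CP^{N-1}$ the area $2\lambda N$, so that $\RP^{N-1}$ is monotone with the
same constant. Its minimal Maslov number is $N$.

\begin{theorem}\label{thm:main}
Let $L\subset M$ be monotone, and let $N\geq2$ divide all values of $\mu$. For
every sufficiently large $r$, the monotone Lagrangian
\[
 L_r=L\times(\RP^{N-1})^r\subset M\times(\CP^{N-1})^r
\]
satisfies $\m(L_r)\leq N$. If $HF(L;\F_2)\neq0$, then $\m(L_r)=N$.
\end{theorem}

Orientable Lagrangians have even Maslov numbers, and $\RP^1\subset\CP^1$ is the
equator. Hence:

\begin{corollary}\label{cor:two}
If $L$ is orientable and monotone with $HF(L;\F_2)\neq0$, then the monotone
product $L\times(S^1)^r\subset M\times(S^2)^r$ has $\m=2$ for all sufficiently
large $r$.
\end{corollary}

The product example of \cite{Gong} gives this conclusion for $L=S^1$ and $r=1$.
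By Corollary~\ref{cor:two} the phenomenon is universal: the stable minimum
retains nothing of the topology of $L$. If $L$ is real, then so is $L_r$, and
$\operatorname{cl}(L_r)=\operatorname{cl}(L)+r(N-1)$. Thus every monotone real
Lagrangian with minimal Maslov number at least two is a factor of monotone
counterexamples to the degenerate Arnol'd--Givental conjecture.

The second result uses the zero section $T^r\subset T^*T^r$, which contributes
no discs. It shows that the hypothesis of Floer and Hofer is necessary for the
cup-length estimate to hold stably.

\begin{theorem}\label{thm:dichotomy}
For an arbitrary $L\subset M$, put $\m_r=\m(L\times T^r)$, computed in
$M\times T^*T^r$.
\begin{enumerate}
\item If $\omega$ vanishes on $\pi_2(M,L)$, then
$\m_r\geq\operatorname{cl}(L)+r$ \textup{(Floer, Hofer)}. In every other case the
sequence $\m_r$ is bounded.
\item If $L$ is monotone with minimal Maslov number $N_L\geq1$, then
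$\m_r\leq N_L$ for large $r$.
\item If $\mu$ vanishes on $\pi_2(M,L)$ and $\omega$ does not, then $\m_r\leq2$
for large $r$.
\end{enumerate}
\end{theorem}

The method also applies to fixed points.

\begin{theorem}\label{thm:fixed}
Suppose that $\omega=2\lambda c_1$ on $\pi_2(M)$ with $\lambda>0$, and that
$N\geq2$ divides all values of $c_1$ on $\pi_2(M)$. For every sufficiently large
$r$, the least number of fixed points of a Hamiltonian diffeomorphism of
$M\times(\CP^{N-1})^r$ lies between $N$ and $2N$. It equals $N$ if $M$ has a
Morse function with only even indices.
\end{theorem}

The lower bounds in these theorems are instances of known quantum
Lusternik--Schnirelmann estimates \cite{Schwarz,GongLS}. The upper bounds are our
contribution. Our argument gives no effective value of $r$, and it does not
decide whether $\m(L)\leq N_L$ holds without stabilization.

\subsection*{Idea of the proof}

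In Morse theory, critical values can be reassigned at will as long as they still
increase along gradient lines. In particular, every Morse function can be made
self-indexing \cite[\S4]{Milnor}. We prove the corresponding statement for the
symplectic action. Prescribe a shift of action at each intersection point, in
such a way that the shifted action still increases along every holomorphic
strip. Section~3 constructs a function $\Phi$ of finitely many Fourier
coefficients of a path which realizes these shifts, and whose addition to the
action creates no critical point. It is defined by optimizing over approximate
trajectories, in the spirit of Conley's Lyapunov functions \cite{Conley}.
Bubbling is harmless, because it can only lower the energy of a limit.

The perturbed functional is nonlocal in time, like those of \cite{AFS}, so it
does not come from a Hamiltonian on $M$. In Section~4 we realize it by a
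Hamiltonian on a product. The Fourier coefficients and their Lagrange multipliers
are stored as normalized sums of coordinates of the additional factors. With many
factors, each one moves very little, even though the total change of action is
large.

In the monotone case, the shifts that make action proportional to index are
always admissible. Points of congruent index then have the same action and can
be merged along a level arc. This last step, in Section~5, goes back to Takens
\cite{Takens}. Our version is a Lagrangian counterpart of
\cite[Proposition~2.8]{JY} and extends the saddle merger of \cite{Gong}. The use
of flexible arcs to collapse fixed points appears earlier in \cite{BHS}.

\section{Chords, actions and auxiliary factors}

We use the convention $\iota_{X_H}\omega=\dd H$. The flow of $H$ is
$\varphi_H^t$, and $\varphi_H=\varphi_H^1$.

A \emph{boundary condition} on $M$ is a closed Lagrangian
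$\Gamma\subset(M\times M,\omega\oplus-\omega)$ transverse to the diagonal. Put
\[
 \cP=\{x\in W^{1,2}([0,1],M):(x(0),x(1))\in\Gamma\},\qquad
 Z=\{z\in M:(z,z)\in\Gamma\}.
\]
The finite set $Z$ is the set of constant paths in $\cP$. A \emph{chord} of a
Hamiltonian $G_t$ is a solution $x\in\cP$ of $\dot x=X_{G_t}(x)$. We need two
cases. In the \emph{Lagrangian case} $\Gamma=\varphi_H(L)\times L$, and chords
correspond to points of $L\cap\varphi_G\varphi_H(L)$. In the \emph{periodic case}
$\Gamma=\{(\varphi_H(z),z):z\in M\}$, and chords correspond to fixed points of
$\varphi_G\varphi_H$.

A \emph{cap} of a path is a lift to the universal cover of its component of $\cP$.
On this cover the action $\cA$ is defined, with
\[
 \dd\cA_x(\zeta)=\int_0^1\bigl(\dd G_t(\zeta)-\omega(\dot x,\zeta)\bigr)\,\dd t .
\]
A nondegenerate capped chord has a Maslov index $\ind$. Let $f$ be a Morse
function on $M$, or on $L$ and extended to $M$ constantly along the fibers of a
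Weinstein neighborhood. For $H=\eps f$ with $\eps>0$ small and $G=0$, the set $Z$
is the critical set of $f$ on $M$, respectively on $L$. We normalize so that
$z\in Z$, with its constant cap, has action $\eps f(z)$ and index equal to its
Morse index.

We use the following standard facts.
\begin{enumerate}[label=(F\arabic*),leftmargin=3em]
\item Changing a cap by a disc or sphere $D$ adds $\omega(D)$ to the action and
$\mu(D)$ to the index, where $\mu=2c_1$ for spheres. Actions and indices are
additive in products.
\item Along a family of nondegenerate capped chords of Hamiltonians $G^\theta$,
the index is constant and the action has derivative
$\int_0^1\partial_\theta G_t^\theta\,\dd t$.
\item Let $J_t$ be compatible almost complex structures. A \emph{strip} is a
smooth finite-energy solution of
\begin{equation}\label{eq:floer}
 \partial_su+J_t(u)\partial_tu=0,\qquad (u(s,0),u(s,1))\in\Gamma,
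\end{equation}
on $\R\times[0,1]$. It converges to points $z,z'\in Z$ as $s\to-\infty$ and
$s\to+\infty$. Its energy $E(u)$ is the increase of the action along $u$.
Nonconstant strips have energy at least some $\hbar>0$.
\item In the two cases above, $J_t$ can be chosen so that the increase $\ind(u)$
of the index along every nonconstant strip is at least one \cite{FHS,Oh}.
\end{enumerate}
The last fact is transversality for smooth strips. It needs no monotonicity.

\begin{lemma}\label{lem:rotation}
On $\CP^{N-1}$, with lines of area $2\lambda N$, let
$K=\lambda\sum_{j=0}^{N-1}j|z_j|^2/|z|^2$, and let $e_j$ be the coordinate
points.
\begin{enumerate}
\item The Lagrangians $\varphi_K(\RP^{N-1})$ and $\RP^{N-1}$ meet transversely,
and only at the $e_j$. The point $e_j$ has index $j$ and action $\lambda j$.
\item The fixed points of $\varphi_{2K}$ are the $e_j$. They are nondegenerate,
with index $2j$ and action $2\lambda j$.
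\end{enumerate}
\end{lemma}
\begin{proof}
The flow of $K$ multiplies $z_j$ by $e^{-i\pi jt/N}$. For $0<t\leq1$ these phases
are distinct modulo $\pi$. Hence the $e_j$ are the only intersections,
respectively fixed points, and they are nondegenerate for all such $t$. For small
$t$ the indices are the Morse indices of $K$ on $\RP^{N-1}$ and $\CP^{N-1}$. Now
apply (F2).
\end{proof}

A \emph{probe of sign} $\epsilon=\pm1$ on a symplectic manifold $W$ is a boundary
condition $\Gamma_\epsilon$ together with a function
$\psi_\epsilon\in C_c^\infty(W)$ such that, for all small $\tau\in\R$,
\begin{equation}\label{eq:probe}
 \bigl(w,\varphi_{\psi_\epsilon}^\tau(w)\bigr)\in\Gamma_\epsilon
 \quad\Longrightarrow\quad \psi_\epsilon(w)=\epsilon\tau .
\end{equation}
By compactness and transversality, the solutions $w$ of the condition on the left
form smooth curves $w_b(\tau)$, one through each constant path $b=w_b(0)$.

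\begin{lemma}\label{lem:probe}
If $B_0,B_1\subset W$ are transverse closed Lagrangians of positive dimension,
then $B_0\times B_1$ underlies probes of both signs. So does the periodic boundary
condition of $\varphi_{2K}$. When $N=2$ this requires a small change of $K$,
depending on the sign, which preserves Lemma~\ref{lem:rotation}\textup{(ii)}.
\end{lemma}
\begin{proof}
It suffices to define $\psi_\epsilon$ near each $b$. In the first case choose
Darboux coordinates, $\omega=\sum\dd q_i\wedge\dd p_i$, in which $B_1=\{p=0\}$
and $B_0=\{p=\epsilon q\}$. Put $\psi_\epsilon=q_1$. Its time-$\tau$ flow
subtracts $\tau$ from $p_1$, and \eqref{eq:probe} follows.

In the second case, $\varphi_{2K}$ is diagonal and unitary in suitable Darboux
coordinates near $b$. Let it multiply the coordinate $\zeta=q+ip$ by
$e^{i\alpha}$, and put $\psi_\epsilon=cq$. The equation
$\zeta=e^{i\alpha}(\zeta-ic\tau)$ gives
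\[
 \psi_\epsilon=\tfrac12c^2\tau\cot(\alpha/2).
\]
The available angles $\alpha$ are all nonzero multiples of $2\pi/N$ modulo $2\pi$.
For $N\geq3$ both signs of the cotangent occur, and we choose $\alpha$ and $c$
accordingly. For $N=2$, replace $K$ by a nearby function of $K$ which has the same
values at the poles and is affine in $K$ near them. Its slopes there can be
chosen to move $\alpha$ to either side of $\pi$.
\end{proof}

\section{Rearrangement of the action}

Fix a boundary condition on a closed manifold $M$, and a family $J_t$. Embed $M$
in $\R^m$ and regard $\cP$ as a subset of $\cH=L^2([0,1],\R^m)$, with norm
$\|\cdot\|$. Let $P_\nu$ be the orthogonal projection onto the finite-dimensional
space spanned by the functions $v\cos(\pi lt)$, with $v\in\R^m$ and
$0\leq l\leq\nu$. For $x\in\cP$ put
\[
 \xi(x)=-J_t(x)\dot x\in\cH,\qquad
 e(x)=\int_0^1\omega(\dot x,J_t\dot x)\,\dd t .
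\]
Then $e$ vanishes exactly on $Z$, and for some constant $C$,
\begin{equation}\label{eq:bounds}
 \|\xi(x)\|+\|\dot x\|\leq C\sqrt{e(x)},\qquad
 \|x-P_\nu x\|\leq C\sqrt{e(x)}/\nu .
\end{equation}

A function $\sigma:Z\to\R$ is an \emph{admissible shift} if there is
$\theta\in[0,1)$ with
\begin{equation}\label{eq:admissible}
 \sigma(z)-\sigma(z')\leq\theta E(u)
 \qquad\text{for every strip $u$ from $z$ to $z'$.}
\end{equation}
We fix such $\sigma$ and $\theta$ in this section.

The first lemma is the known regularity theorem for weak pseudoholomorphic
curves; see \cite{Ye}. We recall the argument.

\begin{lemma}\label{lem:regularity}
Every $M$-valued solution of \eqref{eq:floer} of class $W^{1,2}_{\mathrm{loc}}$
is smooth.
\end{lemma}
\begin{proof}
Near the boundary, pass to $(u(s,t),u(s,1-t))$. This map solves a
Cauchy--Riemann equation in $M\times M$ with boundary on the Lagrangian $\Gamma$.
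Let $a(\varrho)$ be the symplectic area of $u$ on a small disc or half-disc of
radius $\varrho$. It is comparable to the Dirichlet energy, and we may assume that
it is small.

If $\varrho a'(\varrho)$ is small as well, cone off the circular boundary in a
chart. The cone has energy $O(\varrho a'(\varrho))$. We obtain a $W^{1,2}$
sphere, or a disc with boundary on $\Gamma$, of small energy. Averaging and
projecting, as in \cite{SU}, approximates it strongly by smooth null-homotopic
maps, so its symplectic area is zero. Thus $a(\varrho)\leq C\varrho a'(\varrho)$.
This inequality is trivial if $\varrho a'(\varrho)$ is not small.

It follows that $a(\varrho)=O(\varrho^{1/C})$ locally uniformly, and $u$ is
continuous by Morrey's lemma. A continuous solution is of class $W^{1,p}$, $p>2$,
by the Calder\'on--Zygmund estimate in a chart. It is then smooth
\cite[Appendix~B]{MS}.
\end{proof}

An \emph{approximate strip} from $z_-\in Z$ to $z_+\in Z$, of energy at most $E$,
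is a sequence of piecewise constant maps $u_\nu:\R\to\cP$ and piecewise
continuous maps $y_\nu:\R\to\cH$, defined for infinitely many $\nu$, with the
following properties. Both maps equal $z_-$ near $-\infty$ and $z_+$ near
$+\infty$. Moreover, as $\nu\to\infty$,
\begin{gather}
 \limsup\int_\R e(u_\nu(s))\,\dd s\leq E,\label{eq:a1}\\
 \sup_s\|y_\nu(s)-P_\nu u_\nu(s)\|\to0,\label{eq:a2}\\
 \sup_{s<s'}\Bigl\|y_\nu(s')-y_\nu(s)-\int_s^{s'}P_\nu\xi(u_\nu)\Bigr\|\to0.
 \label{eq:a3}
\end{gather}

\begin{lemma}\label{lem:approximate}
If such an approximate strip exists, then $\sigma(z_-)-\sigma(z_+)\leq\theta E$.
\end{lemma}
\begin{proof}
\step{Step 1: Every sequence of translates has a subsequence converging to a
strip.}
By \eqref{eq:bounds}, \eqref{eq:a1} and \eqref{eq:a3},
\[
 \|y_\nu(s')-y_\nu(s)\|\leq C'|s'-s|^{1/2}+o(1).
\]
For large $\nu$, each interval of length $h$ contains a time at which
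$e(u_\nu)\leq(E+1)/h$. At that time $y_\nu$ is within $o(1)$ of a compact subset
of $\cH$ depending only on $h$. The Arzel\`a--Ascoli argument therefore gives a
subsequence along which $y_\nu$ converges locally uniformly to a continuous map
$u:\R\to\cH$.

By \eqref{eq:bounds} and \eqref{eq:a2}, we have $u_\nu\to u$ in
$L^2_{\mathrm{loc}}(\R\times[0,1])$, and we may assume convergence almost
everywhere. In particular $u$ takes values in $M$. By \eqref{eq:a1},
$\partial_tu_\nu\to\partial_tu$ weakly in $L^2$. The inequality
$\|x\|_{C^0}^2\leq C\|x\|_{L^2}\|x\|_{W^{1,2}}$ shows that the boundary values
converge in $L^2_{\mathrm{loc}}(\R)$. Hence $u$ satisfies the boundary condition.

The matrices $J_t(u_\nu)$ are bounded and converge almost everywhere, so
$\xi(u_\nu)\to\xi(u)$ weakly. Passing to the limit in \eqref{eq:a3} gives
$\partial_su=\xi(u)$ in the sense of distributions. Thus $u$ is a
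$W^{1,2}_{\mathrm{loc}}$ solution of \eqref{eq:floer}, and it is smooth by
Lemma~\ref{lem:regularity}. For every bounded interval $I$, weak lower
semicontinuity gives
\begin{equation}\label{eq:lsc}
 \int_Ie(u)\leq\liminf\int_Ie(u_\nu).
\end{equation}
So $u$ is a strip.

\step{Step 2: Induction on $\lfloor E/\hbar\rfloor$.}
We may assume $z_-\neq z_+$. Let $\delta>0$ be less than half the distance in
$\cH$ between any two points of $Z$. Translate so that $s=0$ is the first exit
time of $y_\nu$ from the closed $\delta$-ball about $z_-$, and take the limit $u$
of Step~1. It remains in this ball for $s\leq0$, and $\|u(0)-z_-\|=\delta$. Hence
it is a nonconstant strip from $z_-$ to some $z'\in Z$, and
$\hbar\leq E(u)\leq E$. In particular, this case does not occur when $E<\hbar$.

Choose $s_\nu\to\infty$ so slowly that $y_\nu(s_\nu)\to z'$. By \eqref{eq:lsc},
the energy on $(-\infty,s_\nu)$ has lower limit at least $E(u)$. Replacing $u_\nu$
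and $y_\nu$ by $z'$ on this interval produces an approximate strip from $z'$ to
$z_+$, of energy at most $E-E(u)$. By induction,
$\sigma(z')-\sigma(z_+)\leq\theta(E-E(u))$. Adding \eqref{eq:admissible} finishes
the proof.
\end{proof}

\begin{proposition}[Rearrangement]\label{prop:rearrange}
Let $\theta<\theta'<1$. There are a projection $P=P_\nu$ and a smooth function
$\Phi:P\cH\to\R$ with bounded gradient such that $\Phi=\sigma(z)$ near each
$z\in Z$, and
\begin{equation}\label{eq:lyapunov}
 \langle\nabla\Phi(Px),P\xi(x)\rangle\geq-\theta'e(x)
 \qquad\text{for all }x\in\cP .
\end{equation}
\end{proposition}
\begin{proof}
Fix $\nu$. A \emph{route} in $P_\nu\cH$ is a finite, possibly empty, sequence of
moves of two kinds.
\begin{enumerate}
\item A \emph{Floer move} goes from $y$ to $y+\tau P_\nu\xi(x)$, where $x\in\cP$
and $\tau>0$ satisfy $\|y-P_\nu x\|\leq1/\nu$ and
$\tau\|P_\nu\xi(x)\|\leq1/\nu$. It costs $\theta'\tau e(x)$.
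\item A \emph{jump} goes from $y$ to any $y'$. It costs $\nu\|y-y'\|$.
\end{enumerate}
Let $B_z\subset P_\nu\cH$ be the ball of radius $1/\nu$ about $z\in Z$. Define
\[
 \Phi_0(y)=\sup\{\sigma(z)-\operatorname{cost}(\gamma):
 z\in Z,\ \gamma\text{ a route from a point of }B_z\text{ to }y\}.
\]
This function is finite, and $\Phi_0\geq\sigma(z)$ on $B_z$. A move lowers
$\Phi_0$ by at most its cost. In particular $\Phi_0$ is $\nu$-Lipschitz.

We claim that $\Phi_0=\sigma(z)$ on every $B_z$ when $\nu$ is large. Otherwise
there are $z_\pm\in Z$ and, for infinitely many $\nu$, a route from $B_{z_-}$ to
$B_{z_+}$ of cost less than
\[
 c=\sigma(z_-)-\sigma(z_+).
\]
Necessarily $c>0$. Traverse each Floer move linearly in time $\tau$, and each jump
instantaneously. Let $y_\nu(s)$ be the position, and let $u_\nu(s)$ be the path
$x$ of the current Floer move. Extend both by $z_-$ before the start and by $z_+$
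after the end. The jumps have total length at most $c/\nu$, and
$\|y_\nu-P_\nu u_\nu\|\leq2/\nu$. We thus have an approximate strip of energy at
most $c/\theta'$. Lemma~\ref{lem:approximate} gives $c\leq c\theta/\theta'$, a
contradiction.

Fix such a large $\nu$. For $x\in\cP$, for $\|y-Px\|\leq1/\nu$ and for small
$\tau>0$, we have
\[
 \Phi_0(y+\tau P\xi(x))-\Phi_0(y)\geq-\theta'\tau e(x).
\]
Let $\Phi$ be the convolution of $\Phi_0$ with a smooth probability density
supported in the ball of radius $1/(2\nu)$. Averaging the last inequality and
letting $\tau\to0$ proves \eqref{eq:lyapunov}. Finally, $|\nabla\Phi|\leq\nu$, and
$\Phi=\sigma(z)$ near $z$.
\end{proof}

\section{Hamiltonian realization}

The next proposition turns an admissible shift into a Hamiltonian deformation. It
holds on every closed symplectic manifold $M$.

\begin{proposition}\label{prop:realization}
Let $\sigma$ be an admissible shift for $(M,\Gamma,J_t)$, and let
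$(\Gamma_\pm,\psi_\pm)$ be probes of both signs on $W$. For every sufficiently
large $r$ there are signs $\epsilon_1,\dots,\epsilon_r$ and a smooth Hamiltonian
$G$ on $M\times W^r$ with the following properties, relative to the boundary
condition $\Gamma\times\Gamma_{\epsilon_1}\times\dots\times\Gamma_{\epsilon_r}$.
\begin{enumerate}
\item There is exactly one chord of $G$ near each constant path
$(z,b_1,\dots,b_r)$, and there are no other chords. All chords are nondegenerate.
Their $C^0$-distance from the constant paths tends to zero as $r\to\infty$.
\item With corresponding caps, this chord has the same index as the constant path
has for $G=0$, and its action is greater by $\sigma(z)$.
\end{enumerate}
\end{proposition}
\begin{proof}
\step{Step 1: The Hamiltonian.}
Take $P$ and $\Phi$ from Proposition~\ref{prop:rearrange}. An orthonormal basis
identifies $P\cH$ with $\R^D$, and then
\[
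 Px=\int_0^1g_t(x(t))\,\dd t
\]
for a smooth map $g:[0,1]\times M\to\R^D$. Put $k=\lfloor r/2D\rfloor$. Among the
$r$ factors choose $2D$ disjoint groups $I_{\alpha,\epsilon}$ of $k$ factors each,
where $1\leq\alpha\leq D$ and $\epsilon=\pm$. Give the factors in
$I_{\alpha,\epsilon}$ the sign $\epsilon$. The remaining factors have arbitrary
signs and will not move.

Define maps $Y_+,Y_-,\eta,y:W^r\to\R^D$ by
\[
 Y_\epsilon^\alpha=k^{-1/2}\sum_{a\in I_{\alpha,\epsilon}}\psi_\epsilon(w_a),
 \qquad
 \eta=\frac{Y_++Y_-}{\sqrt2},\qquad y=\frac{Y_+-Y_-}{\sqrt2},
\]
and set
\[
 G_t(x,w_1,\dots,w_r)=\langle\eta,g_t(x)\rangle+\Phi(y).
\]
Regard $G_t$ as a function of $(x,Y_+,Y_-)$. Its derivatives with respect to
$Y_\pm$ are bounded independently of $k$, because $g$ and $\nabla\Phi$ are
bounded.

\step{Step 2: The chords.}
A factor $w_a$ with $a\in I_{\alpha,\epsilon}$ moves along a multiple of
$X_{\psi_\epsilon}$. Hence $\psi_\epsilon(w_a)$ is conserved, and so are $\eta$
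and $y$. During the unit time interval, $w_a$ follows the flow of $\psi_\epsilon$
for the time
\[
 \tau_{\alpha,\epsilon}=k^{-1/2}\int_0^1
 \frac{\partial G_t}{\partial Y_\epsilon^\alpha}\,\dd t=O(k^{-1/2}).
\]
For large $k$, a chord therefore has $w_a(0)=w_{b_a}(\tau_{\alpha,\epsilon})$ for
some $b_a$, and \eqref{eq:probe} applies. Summing over the group gives
\[
 Y_\epsilon^\alpha=\epsilon k^{1/2}\tau_{\alpha,\epsilon}
 =\epsilon\int_0^1\frac{\partial G_t}{\partial Y_\epsilon^\alpha}\,\dd t .
\]
In terms of $\eta$ and $y$, and together with the equation on $M$, this reads
\begin{equation}\label{eq:system}
 y=Px,\qquad\eta=\nabla\Phi(y),\qquad
 \dot x=X_{\langle\eta,g_t\rangle}(x).
\end{equation}
Conversely, a solution of \eqref{eq:system} with $x\in\cP$, together with a choice
of the $b_a$, determines exactly one chord.

Pair the last equation with $\xi(x)$ by means of $\omega$, and integrate. By
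\eqref{eq:lyapunov},
\[
 -e(x)=\int_0^1\omega(\dot x,\xi(x))\,\dd t
 =\langle\eta,P\xi(x)\rangle\geq-\theta'e(x).
\]
Since $\theta'<1$, we get $e(x)=0$, so $x=z\in Z$. As $\Phi$ is constant near
$Pz$, the solutions of \eqref{eq:system} are exactly $x=z$, $y=Pz$, $\eta=0$.

Linearize \eqref{eq:system} at such a solution. The second equation gives
$\delta\eta=0$. The third then says that $\delta x$ is constant, so $\delta x=0$
by transversality of $\Gamma$. The first gives $\delta y=0$. Consequently the
$\tau_{\alpha,\epsilon}$, and with them the $w_a$, have zero variation. This
proves (i).

\step{Step 3: Actions and indices.}
Near the chord over $z$ we have $G_t=\langle\eta,g_t\rangle+\sigma(z)$. Multiply
this expression by $\kappa\in[0,1]$. The computation of Step~2 gives a family of
nondegenerate chords with $x=z$, $\eta=0$ and $y=\kappa Pz$. It joins the constant
path to our chord. By (F2), the index is constant, and the action has derivative
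$\sigma(z)$. This proves (ii).
\end{proof}

\section{Merging intersections along a level arc}

\begin{proposition}\label{prop:merge}
Let $\Lambda_0,\Lambda_1$ be closed Lagrangians of dimension $n\geq3$ with finite
intersection. Let $z_1,\dots,z_k$ be transverse intersection points in one
component of the path space. Suppose that they have caps whose actions are equal
and whose indices lie among $n-1$ consecutive integers. Then a Hamiltonian isotopy
of $\Lambda_1$ replaces $z_1,\dots,z_k$ by a single intersection point and creates
no other. Its Hamiltonian vanishes near the remaining intersection points.
\end{proposition}

By the last sentence, the actions and indices of the remaining points do not
change. The proposition can therefore be applied to several disjoint groups in
succession.

\begin{proof}
Assume $k\geq2$. The caps give topological strips $u_j$ from $z_j$ to $z_{j+1}$,
with sides on $\Lambda_0$ and $\Lambda_1$, all of area zero.

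\step{Step 1: A model along an arc.}
Choose an embedded arc $I\subset\Lambda_0$ through $z_1,\dots,z_k$ whose segments
are homotopic to the $\Lambda_0$-sides of the $u_j$, and which avoids the other
intersections. Take coordinates $(s,t,y)\in\R\times\R\times\R^{n-2}$ on
$\Lambda_0$ near $I$, with $I=[1,k]\times\{0\}\times\{0\}$ and $z_j=(j,0,0)$. Put
\[
 S=c\bigl(t\sin\pi s+\langle B(s)y,y\rangle\bigr).
\]
Here $B(s)$ is a path of symmetric matrices which is invertible at the integers.
The constant $c>0$ is so small that the graph of $\dd S$ lies in a Weinstein
neighborhood of $\Lambda_0$.

The function $S$ vanishes on $I$. Its critical points near $I$ are the $z_j$, and
their indices $1+\ind B(j)$ can be prescribed arbitrarily in $[1,n-1]$. The set
\[
 \Sigma=\{a\,\dd S(q):q\in I,\ 0\leq a\leq1\}
\]
consists of $k-1$ model strips of area zero. By the hypothesis on the indices, we
can choose $B$ so that the $j$th model strip has the same index as $u_j$.

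Near $z_j$, both $\Lambda_1$ and the graph of $\dd S$ are graphs over the
cotangent fiber, with potentials $F_0(p)$ and $F_1(p)$ of order $|p|^2$. The flow
of a cutoff of $F_1-F_0$ fixes $\Lambda_0$ pointwise and carries one germ to the
other. So we may assume that the two germs agree.

\step{Step 2: Move $\Lambda_1$ onto the model near the whole arc.}
This is the flexibility of isotropic arcs; compare \cite[Lemma~2.7]{JY}. All
Hamiltonians in this step vanish near $\Lambda_0$, so the intersection set does not
change.

Let $\gamma=\dd S|_I$. Choose an embedded arc $\gamma_1\subset\Lambda_1$ which
agrees with $\gamma$ near the $z_j$, avoids the other intersections, and has
segments homotopic to the $\Lambda_1$-sides of the $u_j$. Gluing $u_j$ to the
model strip gives a disc bounded by corresponding segments of $\gamma_1$ and
$\gamma$. Its area is zero. The tangent planes of $\Lambda_1$ and of the graph
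form a loop along its boundary, of Maslov index zero.

By general position, these discs give an isotopy of embedded arcs from $\gamma_1$
to $\gamma$ which is stationary near the $z_j$. Since $2+n<2n$, it can be chosen to
meet $\Lambda_0$ only at the $z_j$.

We next make the area swept out by each segment zero at all times. Take a Darboux
chart, disjoint from $\Lambda_0$ and from the moving part, in which a stationary
piece of the segment is the $q_1$-axis. Insert the coil
\[
 (q_2,p_2)=\chi(q_1)\,(a\cos\ell q_1,\ b\sin\ell q_1),
\]
where $\chi$ is a bump function. It contributes the area
$\pm\frac12\ell ab\int\chi^2$. First turn on a small $a$ while $b=0$. For large
$\ell$, a small time-dependent $b$ then cancels the swept area. At the end $b=0$,
and we turn $a$ off. An isotopy of arcs that sweeps out no area extends to a
Hamiltonian isotopy supported near its moving part. So we may assume
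$\gamma\subset\Lambda_1$.

Along each segment, the two families of tangent planes contain $\dot\gamma$. They
define a loop of Lagrangian subspaces in the symplectic normal bundle of $\gamma$.
Its Maslov index is zero, so it is contractible. Lift a contraction to linear
symplectic maps fixing $\dot\gamma$, and generate these by Hamiltonians that are
quadratic in the directions normal to $\gamma$. Now $\Lambda_1$ is tangent to the
model along $\gamma$. In a Weinstein chart of the model, it is the graph of
$\dd h$, where $h$ and $\dd h$ vanish along $\gamma$ and near the $z_j$. The flow
of a cutoff of $h$ makes the two Lagrangians agree near $\gamma$.

\step{Step 3: Remove the other sheets.}
Let $U$ be a small open neighborhood of $I$ such that $\Lambda_1$ contains the
graph of $\dd S$ over a neighborhood of $\overline U$. Let $R$ be the complement in
$\Lambda_1$ of the graph over $U$. The compact set $R\cap\Sigma$ misses $\Lambda_0$
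and the graph over $\overline U$. Since $n+2<2n$, a small Hamiltonian perturbation
of $\Lambda_1$ near this set makes it empty.

Choose a smooth function $d(s)\geq0$ with zero set $[1,k]$, and put
$\varrho=(t^2+|y|^2+d(s)^2)^{1/2}$. There are $\varrho_1,\delta>0$ such that
$\{\varrho\leq\varrho_1\}$ is a compact subset of $U$, and $R$ misses the fiberwise
convex set
\[
 O=\{a\,\dd S(q)+v:\varrho(q)\leq\varrho_1,\ 0\leq a\leq1,\ |v|\leq\delta\}.
\]

\step{Step 4: Collapse the arc.}
We have $|S|\,|\dd\varrho|\leq C\varrho$ off $I$. Fix $\varrho_0>0$ with
$\log(\varrho_1/\varrho_0)>2C/\delta$. Choose a smooth map $\pi:U\to U$, equal to
the identity outside a compact subset of $\{\varrho<\varrho_0\}$, which sends $I$ to
a point $z$ and maps $U\setminus I$ diffeomorphically onto $U\setminus\{z\}$.

Let $\beta:[0,\infty)\to[0,1]$ be smooth and nondecreasing, positive on
$(0,\infty)$, and equal to one near $[\varrho_1,\infty)$. Define
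\[
 \widetilde S=(\beta(\varrho)S)\circ\pi^{-1}\quad\text{off }z,\qquad
 \widetilde S(z)=0 .
\]
The derivatives of $\pi^{-1}$ are bounded on the image of each shell
$2^{-l-1}\leq\varrho\leq2^{-l}$. So we can take $\beta$ so small on
$[0,\varrho_0]$, and so rapidly decaying at zero, that $\widetilde S$ is smooth and
flat at $z$, with $|\dd\widetilde S|\leq\delta$ on $\{\varrho\leq\varrho_0\}$. By
the choice of $\varrho_0$, we can also arrange $\varrho\beta'(\varrho)\leq\delta/C$.
On $\{\varrho_0\leq\varrho\leq\varrho_1\}$ we then have
$|\dd\widetilde S-\beta\,\dd S|\leq\delta$. Thus the graph of $\dd\widetilde S$ over
$\{\varrho\leq\varrho_1\}$ lies in $O$.

The vector field $V=2t\partial_t+y\cdot\partial_y$ satisfies $VS=2S$ and
$V\varrho\geq0$. Hence
\[
 V(\beta(\varrho)S)=S\,\bigl(2\beta+\beta'\,V\varrho\bigr).
\]
A critical point of $\beta(\varrho)S$ outside $I$ would therefore have $S=0$, and
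then $\dd S=0$. There is no such point. So $z$ is the only critical point of
$\widetilde S$.

The graphs of $(1-\tau)\dd S+\tau\,\dd\widetilde S$, for $0\leq\tau\leq1$, miss
$R$. Together with $R$ they form an exact isotopy of embedded Lagrangians. It
extends to a Hamiltonian isotopy supported near $O$, which completes the proof.
\end{proof}

\section{Proofs of the main theorems}

\begin{lemma}\label{lem:selfindex}
In the Lagrangian or the periodic case, let $H=\eps f$ with $f$ Morse and $\eps>0$
small. Choose $J_t$ as in \textup{(F4)}. For $\lambda>0$ put
\[
 \sigma(z)=\lambda\ind(z)-\eps f(z).
\]
This shift is admissible if $\omega=\lambda\mu$. If $\mu=0$, it is admissible
whenever $\eps(\max f-\min f)<\lambda$.
\end{lemma}
\begin{proof}
Let $u$ be a nonconstant strip from $z$ to $z'$. By (F1) and (F3), there is a disc
or sphere $D$ with
\[
 E(u)=\eps f(z')-\eps f(z)+\omega(D),\qquad
 \ind(u)=\ind(z')-\ind(z)+\mu(D).
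\]
If $\omega=\lambda\mu$, then (F4) gives
\[
 \sigma(z)-\sigma(z')=E(u)-\lambda\ind(u)\leq E(u)-\lambda .
\]
The left side is also at most $C=\max\sigma-\min\sigma$. So \eqref{eq:admissible}
holds with $\theta=C/(C+\lambda)$. If $\mu=0$, then $\ind(z')\geq\ind(z)+1$, and
$\sigma(z)-\sigma(z')<0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Proposition~\ref{prop:realization} to the shift of
Lemma~\ref{lem:selfindex}, with the probes that Lemma~\ref{lem:probe} attaches to
$\varphi_K(\RP^{N-1})\times\RP^{N-1}$. For large $r$ we obtain a Hamiltonian image
of $L_r$ transverse to $L_r$. All intersections lie in one component of the path
space. By Lemma~\ref{lem:rotation}, the intersection labelled by
$(z,e_{j_1},\dots,e_{j_r})$ has index $\ind(z)+\sum j_a$ and action
\[
 \eps f(z)+\sigma(z)+\lambda\sum j_a=\lambda\Bigl(\ind(z)+\sum j_a\Bigr).
\]
By monotonicity, the identity
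\begin{equation}\label{eq:selfindex}
 \cA=\lambda\ind
\end{equation}
then holds for every cap. The minimal Maslov number of $L_r$ is $N$. So
intersections whose indices are congruent modulo $N$ have caps of equal index,
and hence of equal action. Applying Proposition~\ref{prop:merge} to each residue
class gives $\m(L_r)\leq N$.

For the lower bound we recall the Lusternik--Schnirelmann argument; compare
\cite{Givental,GongLS}. Suppose $HF(L;\F_2)\neq0$. The K\"unneth formula gives a
nonzero class $a\in HF(L_r;\F_2)$. The degree-one class $w$ of one factor
$\RP^{N-1}$ satisfies $w^N=T$ in the Lagrangian quantum ring, where $T$ is the
Novikov variable of area $\lambda N$ \cite{BC}.

Assume that $L_r\cap\phi(L_r)$ is finite, and let $\ell$ be the spectral invariant
of a Hamiltonian generating $\phi$. Its values on nonzero classes are actions of
capped intersection points, and $\ell(Ta)=\ell(a)-\lambda N$ \cite{LZ}. Represent
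$w$ by a hypersurface in $L_r$ that misses the intersections. Multiplication by $w$
counts strips with a boundary point on this hypersurface. By Gromov compactness,
their energy is bounded away from zero, uniformly under small perturbations of
$\phi$. Therefore
\[
 \ell(a)>\ell(wa)>\dots>\ell(w^Na)=\ell(a)-\lambda N .
\]
The first $N$ of these numbers are distinct modulo $\lambda N$. Each intersection
point has only one action modulo $\lambda N$, so there are at least $N$ points.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
Write $n=\dim L+r$. For any $\lambda>0$, a Morse function on $S^1$ with two
critical points, of values $0$ and $\lambda$, gives a Hamiltonian image of the zero
section of $T^*S^1$ that satisfies \eqref{eq:selfindex}. Lemma~\ref{lem:probe}
provides probes for this pair. All Hamiltonians can be cut off away from the
compact trace of the moving Lagrangian. Part (ii) now follows exactly as the upper
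bound in Theorem~\ref{thm:main}.

For (iii), take a disc $D$ of area $\lambda>0$, and use the second case of
Lemma~\ref{lem:selfindex}. Proposition~\ref{prop:realization} gives intersections
of index $j\in[0,n]$ and action $\lambda j$. Changing the cap by $-jD$ makes the
action zero and preserves the index. For $n\geq3$, apply
Proposition~\ref{prop:merge} to the points with $j\leq n-2$, and then to those with
$j\geq n-1$.

The lower bound in (i) is the theorem of \cite{Floer,Hofer}, applied after
embedding a large compact part of $T^*T^r$ in a large torus $T^{2r}$. Suppose
instead that some disc $D$ has positive area. Choose a Morse function $f$ on $L$
whose value at each critical point is its index. Take an integer $k>|\mu(D)|$ so
large that, for $\eps=\omega(D)/k$, the graph of $\eps\,\dd f$ lies in a symmetric
Weinstein neighborhood. Use $\eps f$ on $L$, and a function with critical values
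$0$ and $\eps$ on each circle.

An intersection of index $j\in[0,n]$ then has action $\eps j$. Write $j=j_0+kl$
with $0\leq j_0<k$, and change the cap by $-lD$. The action becomes $\eps j_0$, and
the index becomes $j-l\mu(D)\in[0,2n]$. For $n\geq4$, three sets of $n-1$
consecutive integers cover this range. Proposition~\ref{prop:merge} gives
$\m_r\leq3k$ for all $r\geq3$.
\end{proof}

For fixed points, we replace Proposition~\ref{prop:merge} by the following result
of Jiao--Yuan \cite[Propositions~2.6 and~2.8]{JY}, stated in our normalization of
the index. Consider a Hamiltonian isotopy of a closed connected manifold of
dimension $2d\geq6$. Assume that the fixed points $v$ of its time-one map are
nondegenerate and stationary during the isotopy, and give them constant caps.
Suppose we have a forest on these points and integers $j_v$ with
$1\leq\ind(v)-2j_v\leq2d-2$. Suppose also that for each edge $vv'$ there is a
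sphere $D$ with
\[
 \omega(D)=\cA(v)-\cA(v'),\qquad c_1(D)=j_v-j_{v'} .
\]
Then some Hamiltonian diffeomorphism has exactly one fixed point for each tree.

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Apply Lemma~\ref{lem:selfindex} and Proposition~\ref{prop:realization} in the
periodic case, with the probes of $\varphi_{2K}$. We obtain a nondegenerate
Hamiltonian diffeomorphism of $M\times(\CP^{N-1})^r$ satisfying
\eqref{eq:selfindex}. Its indices are the numbers $\ind(z)+2\sum j_a$.

For large $r$, the closed orbits lie in disjoint small Darboux balls. Composing the
isotopy with a contractible loop of cutoff translations in each ball makes them
stationary. This does not change the time-one map, the actions or the indices.

Put $j_v=\lfloor\ind(v)/2\rfloor-1$, so that $\ind(v)-2j_v\in\{2,3\}$. Join by a
tree the points whose indices lie in one residue class modulo $2N$. For an edge
$vv'$ there is a sphere $D$ with $2c_1(D)=\ind(v)-\ind(v')$. It satisfies
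$c_1(D)=j_v-j_{v'}$, and \eqref{eq:selfindex} gives $\omega(D)=\cA(v)-\cA(v')$. The
quoted result leaves at most $2N$ fixed points, and at most $N$ if all indices are
even.

Finally, the hyperplane class of one factor $\CP^{N-1}$ has $N$th quantum power
equal to the Novikov variable of the minimal area. The lower bound $N$ follows by
the periodic version of the argument for Theorem~\ref{thm:main}; see
\cite[Corollary~1.3]{Schwarz}.
\end{proof}

\end{document}
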